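\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Failure of almost sure global well-posedness]{Failure of almost sure global well-posedness for a defocusing energy-subcritical Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the defocusing system
\[
(i\partial_t+\beta\partial_x^2)u=|u|^{2m-2}|v|^{2m}u,\qquad
(i\partial_t+\partial_x^2)v=|u|^{2m}|v|^{2m-2}v
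\]
on the line. It is energy-subcritical and globally well-posed in $H^1$. For large $m$ and $1/\beta\notin\mathbb N$ we construct data of positive Sobolev regularity whose Wiener randomization almost surely gives a unique local solution. With probability arbitrarily close to one, this solution becomes unbounded in finite time in every $H^\sigma$ with $\sigma>0$.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks whether the local solutions obtained by randomizing rough initial data must be global when the equation is defocusing and energy-subcritical. We show that they need not be. Our model is
\begin{equation}\label{eq:sys}
\begin{cases}
(i\partial_t+\beta\partial_x^2)u=|u|^{2m-2}|v|^{2m}u,\\
(i\partial_t+\partial_x^2)v=|u|^{2m}|v|^{2m-2}v,
\end{cases}
\qquad \text{on } I\times\R,
\end{equation}
where $\beta>0$ and $m$ is a positive integer. We begin with a special case of the main result.

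\begin{theorem}\label{thm:special}
There is $S_0>0$ with the following property. Let $\beta=2$, let $m$ be sufficiently large, and let $\epsilon>0$. Then there are $f\in H^\infty(\R)\times H^{S_0}(\R)$ and $T\in(0,1)$ such that the Gaussian randomization $f^\omega$ in \eqref{eq:rand} almost surely generates a unique bounded local solution of \eqref{eq:sys}. With probability at least $1-\epsilon$, this solution exists on $[0,T)$ and
\[
\limsup_{t\uparrow T}\|u(t)\|_{H^\sigma}=\infty\qquad\text{for every }\sigma>0 .
\]
\end{theorem}

The system \eqref{eq:sys} is a weakly coupled Schr\"odinger system of the type studied in \cite{CT}, with pure cross-phase coupling and two dispersion coefficients. It is Galilean invariant, and its scaling-critical exponent is $S_{\rm crit}=\frac12-\frac1{2m-1}$. It conserves the mass of each component and the nonnegative energy
\[
\int_\R \beta|\partial_xu|^2+|\partial_xv|^2+\tfrac1m|uv|^{2m}\,dx .
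\]
Since $H^1(\R)$ is an algebra, every $H^1$ solution is global.

We use the unit-scale randomization. Fix an even, nonnegative $\psi\in C_c^\infty((-1,1))$ with $\sum_{n\in\Z}\psi(\cdot-n)=1$, and assume that $\psi=1$ near the origin. With $D=-i\partial_x$, set
\begin{equation}\label{eq:rand}
f^\omega=\sum_{n\in\Z}g_n(\omega)\,\psi(D-n)f ,
\end{equation}
where the $g_n$ are i.i.d.\ complex random variables. Independent sequences for the two components would serve equally well.

The probabilistic Cauchy theory goes back to Bourgain \cite{Bou} and to Burq and Tzvetkov \cite{BT}. On $\R^d$, B\'enyi, Oh and Pocovnicu \cite{BOP} used \eqref{eq:rand} to solve the cubic equation locally below the scaling regularity. Dodson, L\"uhrmann and Mendelson \cite{DLM} lowered the threshold for $d=4$ by means of directional norms. Casteras, F\"oldes and Uraltsev \cite{CFU} carried this method to all $d\ge3$ and to operators of higher order. Higher order expansions then reached every positive regularity for $d=3$ \cite{CFU2}; see also \cite{CFOU}.

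These local results do not depend on the sign of the nonlinearity. For large data in the defocusing case, global existence has been proved near the energy space \cite{OOP}, for randomizations of radial functions \cite{KMV,DLM,SSW}, and for finer randomizations \cite{Spitz,SSW2}. These works leave open whether the additional hypotheses are needed. In an energy-subcritical problem, the solutions with truncated data are all global, and the high frequencies of $f^\omega$ are small in $L^2\cap L^\infty$. One might therefore expect the local solution to persist.

Blow-up of smooth solutions of defocusing equations is known in the energy-supercritical range. See Tao \cite{Tao} for systems and \cite{MRRS,BCGS} for scalar equations. The stable blow-up of \cite{OAI}, also energy-supercritical, occurs with positive probability for Gaussian data. At low regularity there are deterministic results on norm inflation and loss of regularity \cite{CCT,AC,Tho}, and on blow-up in negative Sobolev spaces \cite{Wang}. The probabilistic ill-posedness discussed in \cite{OT} concerns a failure of the local theory. We know of no earlier defocusing energy-subcritical Schr\"odinger equation or system for which an almost sure local solution breaks down in finite time.

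To state the general result, write $z=(u,v)$ and abbreviate \eqref{eq:sys} as $(i\partial_t+\LL)z=\NN(z)$. We assume that
\begin{equation}\label{eq:ass}
1/\beta\notin\mathbb N,\qquad \mathbb E\big(|g_0|^c+|g_0|^{-c}\big)<\infty\quad\text{for some }c>0 .
\end{equation}
This covers Gaussian, Steinhaus and Bernoulli coefficients. Let $\A$ be the Banach algebra of those $f\in H^{S_0}(\R)$ for which $\hat f\in L^1$.

\begin{theorem}\label{thm:main}
There are absolute constants $S_0>0$ and $m_0$ with the following property. Let $m\ge m_0$, assume \eqref{eq:ass}, and let $\epsilon>0$. Then there are $f\in H^\infty\times H^{S_0}$ and a deterministic time $T\in(0,1)$ such that:
\begin{enumerate}
\item[(i)] Almost surely, \eqref{eq:sys} has a unique maximal solution $z\in C([0,T_{\max});\A)$ with $z(0)=f^\omega$. On compact subintervals of $[0,T_{\max})$ it is the limit in $\A$ of the global solutions $z^n=(u^n,v^n)$ with data $\mathbf 1_{|D|\le n}f^\omega$.
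\item[(ii)] With probability at least $1-\epsilon$ we have $T_{\max}=T$, and for every $\sigma>0$,
\[
z\in e^{it\LL}f^\omega+C([0,T);H^\sigma),
\]
\[
\limsup_{t\uparrow T}\|u(t)\|_{H^\sigma}=\infty,\qquad
\lim_{n\to\infty}\|u^n\|_{C([0,T];H^\sigma)}=\infty .
\]
\item[(iii)] If $|g_n|=1$, the conclusion of (ii) holds for every $\omega$. If the $g_n$ are Gaussian, it holds with positive probability for every nonzero multiple of $f$.
\end{enumerate}
\end{theorem}

Up to time $T$, the solution thus has the form used in \cite{BOP,CFU}: the free evolution plus a remainder in $H^{S_{\rm crit}}$. The breakdown does not depend on this choice of class, because the regularized solutions themselves are unbounded in every Sobolev space of positive order.

The datum consists of fast wave packets in $v$, one for each generation, and of widely separated bumps at rest in $u$. The proof has three steps.

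\begin{description}
\item[Step 1] When a fast packet crosses a slow wave, each acquires a phase. This phase is a power of the wave's own amplitude, multiplied by the $L^{2m}$ norm of the other wave to the power $2m$. The phase is polynomially large, so we need an approximate solution whose error is exponentially small.
\item[Step 2] A Gaussian carrying such a phase forms a fold caustic, and its $L^{2m}$ norm becomes large. The fold lies in the tail of the Gaussian, at the point where the phase has the right curvature. Its height therefore depends only weakly on the size of the phase, and this is what keeps the random factors from accumulating.
\item[Step 3] A focused bump imprints a phase on the next packet. The packet focuses and imprints a larger phase on the next bump, which focuses in turn. Infinitely many generations fit into a finite time.
\end{description}

Nonlinear phase rotation is the mechanism of \cite{CCT,AC}, and its use as a lens is familiar in optics \cite{Kol}. Analytic WKB approximations with exponentially small remainder appear in \cite{Ger,Tho}. Choosing a system in order to test a general principle follows Tao \cite{Tao}.

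\begin{remark}
We do not settle the question for the scalar equation, and in particular not for the cubic equation of \cite{CFU}. Our proof uses a high power, unequal dispersion coefficients, and the absence of self-interaction. It shows that a defocusing sign, a subcritical coercive energy and an almost sure local theory do not together imply almost sure global well-posedness.
\end{remark}

\begin{remark}
The successive crossings take place farther and farther from the origin, and the masses stay constant. We do not claim that $z(t)$ fails to have a limit in $L^2$ as $t\uparrow T$.
\end{remark}

Section \ref{sec:gen} introduces a class of analytic functions and proves a stability estimate. Section \ref{sec:lin} treats the caustic, and Section \ref{sec:prob} contains the probabilistic input. Section \ref{sec:nonlin} describes a single crossing. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

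\subsection{Notation}
\begin{itemize}
\item The letter $C$ denotes an absolute constant, independent of $m$ and $\beta$, which may change from line to line.
\item Implicit constants in $\lesssim$ and $O(\cdot)$ may depend on $m$, $\beta$ and $\psi$. The parameters $M$, $N$ and $R_0$ are always large in terms of these. A term $o(1)$ tends to zero as the relevant parameter tends to infinity.
\item For holomorphic $f$ we put $f^*(x)=\overline{f(\bar x)}$. Then $\NN(z)$ is a polynomial in $z$ and $z^*$.
\item The norms $\|\cdot\|_p$ are taken on the real line. A vector belongs to a space if its components do.
\end{itemize}

\section{Generalities}\label{sec:gen}

Put $\gamma_M(x)=\exp\big(-(|\Re x|/M)^{1/2}\big)$. Let $\G(M)$ be the set of holomorphic functions on $\{|\Im x|<1/M\}$ that satisfy $|f|\le M\gamma_M$. These sets increase with $M$. We write $f\in\eta\,\G(M)$ if $f/\eta\in\G(M)$.

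\begin{lemma}\label{lem:G}
\begin{enumerate}
\item[(a)] If $f\in\G(M)$, then $|f'|\lesssim M^2$ for $|\Im x|\le1/(2M)$, and $\|f\|_{H^n}\lesssim_nM^{n+C}$. For real $a$ and $k$ we have $e^{ikx}f(x-a)\in\G(8(M+|a|+|k|))$.
\item[(b)] If $f\in A\,\G(M)$ and $\|f\|_\infty\le\eta\le A$, then $f\in\eta^{1/4}A^{3/4}\G(4M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Cauchy's estimates and the subadditivity of the square root. For (b), the three lines theorem gives $|f|\le(\eta AM)^{1/2}$ when $|\Im x|\le1/(2M)$. Take the geometric mean of this bound and the bound $AM\gamma_M$.
\end{proof}

The derivative of $\NN$ is controlled by
\[
K(z)=1+\big\||uv|^{2m-2}|z|^2\big\|_\infty .
\]
For $m\ge2$ we have $\|uv\|_\infty^{2m-2}\lesssim K(z)$, and hence
\begin{equation}\label{eq:K}
K(z+e)\lesssim K(z)\qquad\text{if } \|z\|_\infty\le M,\quad \|e\|_\infty\le M^{-2}.
\end{equation}

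Given $k\ge M$, we say that $z$ is \emph{localized at $a$ on scale $M$} if it is holomorphic for $|\Im x|<1/k$ and $|z(x)|\le M\gamma_M(x-a)$ there.

\begin{lemma}\label{lem:sum}
Let $z^1,z^2,z^3$ be localized on scale $M$ at points of $[-4k,4k]$. Assume that the mutual distances of these points are at least $ME^2$, where $E\ge(\log M)^2$. Then at each real point at most one of the $|z^i|$ exceeds $e^{-E/2}$, and
\[
\NN\Big(\sum z^i\Big)-\sum\NN(z^i)\in e^{-E/3}\G(k^2),\qquad K\Big(\sum z^i\Big)\lesssim\sum K(z^i).
\]
The same holds for two functions.
\end{lemma}

\begin{proof}
The first assertion is immediate, and with \eqref{eq:K} it gives the bound for $K$. Each monomial in the difference contains factors localized at two different points $a$ and $a'$. It is therefore
$O\big(M^{4m}\gamma_M(x-a)\gamma_M(x-a')\big)=O\big(M^{4m}e^{-E/2}\gamma_{4M}(x-a)\big)$.
\end{proof}

\begin{proposition}\label{prop:stab}
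\begin{enumerate}
\item[(a)] If $f\in\G(M)$ and $|t|\le1$, then $e^{it\LL}f\in\G(M^C)$.
\item[(b)] There is $c_*=c_*(m,\beta)$ with the following property. Let $I=[t_0,t_1]$ with $|I|\le1$. Let $z^a(t)\in\G(M)$ be smooth in $t\in I$ except for at most four jumps, and let $z$ be an $H^1$ solution of \eqref{eq:sys}. Assume that $z(t_0)-z^a(t_0)$, the jumps, and the residual $(i\partial_t+\LL)z^a-\NN(z^a)$ all belong to $\eta\,\G(M)$. If
\[
\eta e^{c_*Q}\le M^{-C},\qquad\text{where } Q=\int_IK(z^a(t))\,dt,
\]
then $z(t)-z^a(t)\in\eta e^{c_*Q}\G(M^C)$ for $t\in I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $\rho_0=M^{-10}$, $\rho(t)=\rho_0(2-t+t_0)$ and $\nu(x)=(1+x^2)^{1/4}$. Let $\kappa=c\rho_0$, where $c=c(\beta)$ is small, and define
\[
\|e\|_t=\big\|\langle\rho_0D\rangle e^{\rho(t)|D|}(e^{\kappa\nu}e)\big\|_2 .
\]
With $y=e^{\kappa\nu}e$, this norm is comparable to the sum of the $L^2$ norms of $y$ and $\rho_0y'$ on the two lines $\Im x=\pm\rho(t)$. This has the following consequences.
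\begin{itemize}
\item Elements of $\G(M)$ have norm at most $M^C$, and the unit ball is contained in $\G(M^C)$.
\item Multiplication by a function $F$ holomorphic for $|\Im x|\le4\rho_0$ has norm $O(\sup|F|)$.
\item Multiplication by $e$ or $e^*$ has norm $O(\rho_0^{-1/2}\|e\|_t)$.
\end{itemize}

If $(i\partial_t+\beta\partial_x^2)e=0$, then
\[
\partial_ty=i\beta\big(y''-2\kappa\nu'y'+(\kappa^2\nu'^2-\kappa\nu'')y\big).
\]
The Fourier transforms of $\nu'$, $\nu'^2$ and $\nu''$ belong to $L^1(e^{|\xi|/2}d\xi)$. Indeed, they decay exponentially by analyticity. Near the origin, $|\widehat{\nu'}(\xi)|\lesssim|\xi|^{-3/4}$ because $\int\nu''=0$ and $\langle x\rangle^{1/4}\nu''\in L^1$.

Put $Y=\langle\rho_0D\rangle e^{\rho(t)|D|}y$. Young's inequality gives
\[
\frac d{dt}\|Y\|_2^2\le-2\rho_0\||D|^{1/2}Y\|_2^2+O(\kappa)\|\langle D\rangle^{1/2}Y\|_2^2\le\|Y\|_2^2
\]
when $c$ is small. We compute first for finite sums of Gaussians and conclude by density. The same argument applies with $\beta$ replaced by $1$, and backward in time. This proves (a). It also shows that the free flow is bounded from $\|\cdot\|_{t'}$ to $\|\cdot\|_t$ for $t'\le t$.

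For (b), put $e=z-z^a$ and expand $\NN(z^a+e)-\NN(z^a)$ in powers of $e$ and $e^*$. When $|\Im x|\le4\rho_0$, the value $z^a(x)$ differs from $z^a(\Re x)$ by at most $M^{-7}$. As in \eqref{eq:K}, the coefficients of the linear terms are $O(K(z^a))$ on this strip.

The coefficient of a term of order $l\ge2$ is a monomial whose degrees in $u^a$ and $v^a$ differ by at most $l+1$, the smaller degree being at most $2m-2$. It is therefore $O(K(z^a)M^{l+1})$. It follows that
\[
\|\NN(z^a+e)-\NN(z^a)\|_t\lesssim K(z^a)\|e\|_t\qquad\text{if }\|e\|_t\le M^{-10}.
\]
The equation for $e$ can be solved locally in these norms by contraction, and by uniqueness in $H^1$ the solution is $z-z^a$. Duhamel's formula and Gronwall's inequality give $\|e(t)\|_t\le\eta M^Ce^{c_*Q}$ as long as $\|e\|_t\le M^{-10}$. The smallness assumption closes the continuity argument.
\end{proof}

\section{Linear estimates}\label{sec:lin}

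For $L\ge1$ and $\Lambda>0$ define
\[
G_L(x)=e^{-x^2/(2L^2)},\qquad \Gamma_{\Lambda,L}=G_L\exp\big(-i\Lambda G_L^{2m-2}\big).
\]
Fix a cutoff $\zeta$ of Gevrey class $2$, equal to $1$ near $0$ and supported where $\psi=1$. Its inverse Fourier transform is $O(e^{-c|\Re x|^{1/2}})$ for $|\Im x|\le1$. Hence $\chi_L=\zeta(D)G_L$ satisfies, for large $L$,
\begin{equation}\label{eq:chi}
\chi_L\in\G(L^C),\qquad\|\chi_L-G_L\|_\infty\lesssim e^{-cL^2}.
\end{equation}
Also $\Gamma_{\Lambda,L}\in\G((\Lambda L)^C)$ for large $\Lambda$.

The next proposition describes the caustic. The essential point is that the ratio of the two bounds in \eqref{eq:focus} is a power of $N$ that does not grow with $m$.

\begin{proposition}\label{prop:focus}
Fix $m\ge3$, $\ell\ge2$ and $\beta'>0$, and let $N$ be large. Assume that
\[
N^2\le\Lambda\le N^\ell,\qquad 1\le L\le(\log N)^2,\qquad \tfrac1{4N}\le t\le\tfrac4N .
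\]
Then $\Psi=e^{i\beta't\partial_x^2}\Gamma_{\Lambda,L}$ satisfies
\begin{equation}\label{eq:focus}
\|\Psi\|_\infty\le N^{\frac16+\frac1{2m}},\qquad
N^{\frac m3-2\ell+1}\le\|\Psi\|_{2m}^{2m}\le N^{\frac m3-\frac14}.
\end{equation}
Moreover, $\|\Gamma_{\Lambda,L}\|_{H^\sigma}\gtrsim(\Lambda/L)^\sigma$ for $0<\sigma\le1$.
\end{proposition}

\begin{proof}
Dilate $x$ by $L/\sqrt{m-1}$. This changes the norms in \eqref{eq:focus} by factors $N^{o(1)}$. Put
\[
\tau=\beta'(m-1)t/L^2=N^{-1+o(1)},\qquad\lambda=\tau\Lambda,
\]
and let $h(y)=e^{-y^2}$ and $A=h^{1/(2m-2)}$. Then
\[
\Psi(x)=(4\pi i\tau)^{-1/2}\int e^{i\phi_x(y)/\tau}A(y)\,dy,\qquad\phi_x(y)=\tfrac14(x-y)^2-\lambda h(y).
\]

\emph{Upper bounds.} The set $\{\frac14\le\lambda h''\le\frac34\}$ and its complement are unions of boundedly many intervals. On the complement, $|\phi_x''|\ge\frac14$. Since $\lambda$ is large, a point of the set is either close to $\pm2^{-1/2}$, where $|h'''|\gtrsim1$, or satisfies $|y|\ge2$, where $|h'''|\ge h''$. So $|\phi_x'''|\ge\frac14$ on the set.

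Van der Corput's lemma \cite[Chapter VIII]{St} now gives $\|\Psi\|_\infty\lesssim\tau^{-1/6}$. Conservation of the $L^2$ norm gives $\|\Psi\|_{2m}^{2m}\lesssim\tau^{-(m-1)/3}$.

\emph{Lower bound.} Choose $y_0\ge2$ with $\lambda h''(y_0)=\frac12$, and then $x_0$ with $\phi_{x_0}'(y_0)=0$. We have $y_0\approx(\log\lambda)^{1/2}$ and $h(y_0)=\lambda^{-1}N^{o(1)}$. Also $|\phi_{x_0}'''|\lesssim y_0$ when $|y-y_0|\le1/y_0$.

Let $\delta=c(\tau/y_0)^{1/3}$ with $c$ small. Then $\phi_{x_0}/\tau$ varies by less than $\frac1{10}$ on $|y-y_0|\le\delta$. Take a nonzero $\eta\in C_c^\infty((-1,1))$ with $\eta\ge0$, and set
\[
\varphi(y)=\eta\big((y-y_0)/\delta\big)\,e^{-i(x_0-y)^2/(4\tau)} .
\]
By unitarity,
\[
|\langle\Psi,e^{i\tau\partial^2}\varphi\rangle|=|\langle Ae^{-i\Lambda h},\varphi\rangle|\gtrsim\delta A(y_0).
\]
On the other hand, $|e^{i\tau\partial^2}\varphi(x)|=(4\pi\tau)^{-1/2}\delta\,|\hat\eta(\delta(x-x_0)/2\tau)|$. The norm of this function in $L^{(2m)'}$ is $O(\tau^{1/2}(\delta/\tau)^{1/(2m)})$. By H\"older's inequality,
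\[
\|\Psi\|_{2m}^{2m}\gtrsim\big(\delta A(y_0)\tau^{-1/2}\big)^{2m}\frac\tau\delta
=N^{\frac m3-\frac23+o(1)}\lambda^{-\frac m{m-1}}.
\]
Since $\lambda\le N^{\ell-1+o(1)}$ and $\frac m{m-1}\le\frac32$, this gives \eqref{eq:focus}.

\emph{Sobolev bound.} Return to the original variable. Let $\varphi=\eta(2x/L-3)e^{-i\Lambda G_L^{2m-2}}$. On its support the phase has first derivative of size $\Lambda/L$ and second derivative $O(\Lambda/L^2)$. One integration by parts gives $\|\varphi\|_{H^{-1}}\lesssim L^{3/2}/\Lambda$. By interpolation, $\|\varphi\|_{H^{-\sigma}}\lesssim L^{1/2}(L/\Lambda)^\sigma$. Since $\langle\Gamma_{\Lambda,L},\varphi\rangle\gtrsim L$, the claim follows.
\end{proof}

\section{Probabilistic estimates}\label{sec:prob}

Let $\theta\ge2$ and $R_0$ be integers, to be chosen in Section \ref{sec:proof}, and put $R_j=R_0^{\theta^j}$. Only the coefficients $g_0$ and $g_{R_j}$ will enter the construction. Let $\Omega_0$ be the event that
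\begin{equation}\label{eq:good}
\frac1{\log R_0}\le|g_0|\le\log R_0,\qquad\frac1{\log R_j}\le|g_{R_j}|\le\log R_j\quad\text{for all }j\ge2 .
\end{equation}

\begin{lemma}\label{lem:prob}
We have $\mathbb P(\Omega_0)\to1$ as $R_0\to\infty$. Almost surely, the second condition in \eqref{eq:good} holds for all large $j$. If the $g_n$ are Gaussian and $\lambda\ne0$, then the sequence $(\lambda g_n)$ satisfies \eqref{eq:good} with positive probability.
\end{lemma}

\begin{proof}
By \eqref{eq:ass} and Markov's inequality, the $j$-th condition fails with probability at most a constant times $\theta^{-cj}(\log R_0)^{-c}$. The union bound and the Borel--Cantelli lemma give the first two claims. For the third, the conditions are independent, each has positive probability, and the probabilities of failure are summable.
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlin}

We now describe a packet $e^{i\Theta}p(x-2kt)$ in the second component as it crosses a slow wave $(U,V)$. Here $\Theta=kx-k^2t$. Averaging the potential energy over $\Theta$ produces the polynomial
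\[
h(A_1,A_2,A_3)=\frac{A_1^m}m\sum_{l=0}^m\binom ml^2A_2^lA_3^{m-l}.
\]
Given $W>0$, define the real phases
\begin{align*}
\Phi_i(x)&=\frac1{2k}\int_{-W}^W\partial_ih\big(|U(x)|^2,|V(x)|^2,|p(x-s)|^2\big)\,ds,\qquad i=1,2,\\
\Phi_3(y)&=\frac1{2k}\int_{-W}^W\partial_3h\big(|U(y+s)|^2,|V(y+s)|^2,|p(y)|^2\big)\,ds .
\end{align*}

\begin{proposition}\label{prop:cross}
Let $M^C\le W\le k^{1/C}$ and $\eta=\exp(-W^{1/3})$. Let $U,V,p\in\G(M)$ satisfy
\begin{equation}\label{eq:crosshyp}
\|UV\|_\infty\le1,\qquad\big(1+\|U\|_\infty\|p\|_\infty\big)^{2m}\le Mk .
\end{equation}
Then there is a function $z^a$ on $|t|\le W/(2k)$ with the following properties.
\begin{enumerate}
\item[(a)] It is localized at $0$ on scale $W^2$, its residual belongs to $\eta\,\G(k^2)$, and $\int K(z^a)\,dt\le M^C$.
\item[(b)] Up to errors in $\eta\,\G(k^2)$, its values at the left and right endpoints are
\[
\big(U,\;V+e^{i\Theta}p(x+W)\big)\qquad\text{and}\qquad\big(U_+,\;V_++e^{i\Theta}p_+(x-W)\big).
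\]
Here $U_+,V_+,p_+\in\G(M^C)$. On the real line they differ by at most $k^{-1/5}$ from $Ue^{-i\Phi_1}$, $Ve^{-i\Phi_2}$ and $pe^{-i\Phi_3}$, respectively. If $V=0$, then $V_+=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{1. The profile equations.} Put $s=2kt$ and $(\beta_1,\beta_2)=(\beta,1)$. We seek the $c$-th component of $z^a$ in the form $\sum_nZ_{c,n}(s,x)e^{in\Theta}$. It suffices to solve approximately
\begin{equation}\label{eq:modes}
\frac k2(n-\beta_cn^2)Z_{c,n}+i(\partial_s+\beta_cn\partial_x)Z_{c,n}+\frac{\beta_c}{2k}\partial_x^2Z_{c,n}=\frac1{2k}\NN(Z)_{c,n}.
\end{equation}
The factor $n-\beta_cn^2$ vanishes for $(c,n)=(1,0),(2,0),(2,1)$. We call these three modes free and denote them by $X_1,X_2,X_3$. We write $Y$ for the collection of all other modes, so that $Z=X+Y$. Since $1/\beta\notin\mathbb N$, the other modes satisfy $|n-\beta_cn^2|\gtrsim\langle n\rangle^2$.

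The $i$-th free mode of $\NN(X)$ equals $\partial_ih(XX^*)X_i$, where $XX^*=(X_iX_i^*)_{i=1}^3$. Let $\mathcal I_i$ denote integration from $s=-W$ along the lines $x=\text{const}$ for $i=1,2$, and along the lines $x-s=\text{const}$ for $i=3$.

Our unknowns are $\xi=(\tilde X,Y)$. Given $\xi$, we set
\[
\phi_i=\frac1{2k}\mathcal I_i\,\partial_ih(\tilde X\tilde X^*),\qquad X_i=e^{-i\phi_i}\tilde X_i .
\]
Then $\phi_i^*=\phi_i$, and so $XX^*=\tilde X\tilde X^*$. Let $X^0=(U(x),V(x),p(x-s))$. Define a map $\mathcal T\xi=(\tilde X',Y')$ by
\begin{align*}
\tilde X_i'&=X_i^0-\frac i{2k}\,\mathcal I_i\Big[e^{i\phi_i}\Big(\big(\NN(X+Y)-\NN(X)\big)_i-\beta_c\partial_x^2X_i\Big)\Big],\\
Y'_{c,n}&=\frac2{k(n-\beta_cn^2)}\Big[\frac1{2k}\NN(X+Y)_{c,n}-i(\partial_s+\beta_cn\partial_x)Y_{c,n}-\frac{\beta_c}{2k}\partial_x^2Y_{c,n}\Big].
\end{align*}
In the first line, $c$ is the component to which $X_i$ belongs. A fixed point of $\mathcal T$ would solve \eqref{eq:modes}. Because $\mathcal T$ loses derivatives, we iterate it only finitely many times.

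\emph{2. The spaces.} We work with holomorphic functions on the convex domains
\[
\Omega_\rho=\big\{(s,x):\ |\Re s|<W+\rho,\quad|\Im s|,\ |\Im x|,\ |\Im(x-s)|<\rho\big\}.
\]
The segments of integration stay inside $\Omega_\rho$. Write $\gamma=\gamma_M$. Let $|Y|=\sum_{c,n}\langle n\rangle^2e^{|n|}|Y_{c,n}|$, which is an algebra norm up to a constant, and put
\[
\|\xi\|_\rho=\sup_{\Omega_\rho}\Big(\frac{|\tilde X_1|+|\tilde X_2|}{\gamma(x)}+\frac{|\tilde X_3|}{\gamma(x-s)}+\frac{k^{1/2}|Y|}{\gamma(x)\gamma(x-s)}\Big).
\]
Let $\xi^0=(X^0,0)$, and let $\mathcal B_\rho$ be the ball of radius $k^{-1/4}$ about $\xi^0$.

For $\rho\le M^{-10}$ and $\xi\in\mathcal B_\rho$, the first and second components of $\tilde X+Y$ are respectively $O(a)$ and $O(b)$, where
\[
a=|U(\Re x)|+M^{-7},\qquad b=|V(\Re x)|+\|p\|_\infty+M^{-7}.
\]
By \eqref{eq:crosshyp}, $(1+ab)^{2m}\lesssim Mk$. Consequently,
\begin{equation}\label{eq:mono}
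\text{a monomial of $\NN$ with at most three factors deleted is $O(M^5k)$.}
\end{equation}

Let $\phi^0$ be the phase associated with $\xi^0$. We claim that $|\phi^0|\lesssim M^7$ on $\Omega_{M^{-10}}$, independently of $W$. Every monomial of $\partial_3h$ contains a factor $U$, which is bounded by $M\gamma(x)$ and is integrable along the path of $\mathcal I_3$. For $i=1,2$ the same argument applies to the monomials that contain $p$. The remaining monomials are $O(M^2)$ because $\|UV\|_\infty\le1$, and they contribute $O(WM^2/k)$. This proves the claim.

Since $\phi^0$ is real at real points, Cauchy's estimates give $|\Im\phi^0|\le1$ on $\Omega_{\rho_1}$, where $\rho_1=M^{-20}$.

\emph{3. Estimates for $\mathcal T$.} Let $\rho\le\rho_1$. By \eqref{eq:mono}, the map $\xi\mapsto\phi$ is Lipschitz from $\mathcal B_\rho$ to $L^\infty(\Omega_\rho)$ with constant $WM^C$. In particular $|\Im\phi|\le2$. Hence \eqref{eq:mono} also holds for $X+Y$. Moreover, $\xi\mapsto X$ is Lipschitz with constant $WM^C$ for the weights attached to $\tilde X$.

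We measure the two nonlinear terms against the weight $\gamma(x)\gamma(x-s)$.
\begin{itemize}
\item Every monomial of $\NN(X+Y)-\NN(X)$ contains a factor from $Y$. After division by $k$, its size and its Lipschitz constant are at most $k^{-1/2}WM^C$.
\item Every monomial in a non-free mode of $\NN(X+Y)$ contains a factor from the first component, which carries the weight $\gamma(x)$. It also contains a factor of nonzero frequency in $\Theta$, which carries the weight $\gamma(x-s)$. A factor from $Y$ carries both weights. After division by $k$, the size and the Lipschitz constant of these modes are at most $WM^C$.
\end{itemize}
In both cases we apply \eqref{eq:mono} to the remaining factors.

Derivatives of order at most two cost $O(\delta^{-2})$ when we pass from $\Omega_\rho$ to $\Omega_{\rho-\delta}$. Each $\mathcal I_i$ costs $O(W)$ and preserves the weight of $\tilde X_i$. Take $\delta=\rho_1/(4W)$. Then $k^{-1/2}M^CW^2\delta^{-2}\le k^{-1/3}$, and for $\xi,\xi'\in\mathcal B_\rho$ we obtain
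\[
\|\mathcal T\xi^0-\xi^0\|_{\rho-\delta}\le k^{-1/3},\qquad
\|\mathcal T\xi-\mathcal T\xi'\|_{\rho-\delta}\le k^{-1/3}\|\xi-\xi'\|_\rho .
\]

\emph{4. Conclusion.} Let $J=\lceil W\rceil$. The iterates $\xi^l=\mathcal T^l\xi^0$ with $l\le J+1$ belong to $\mathcal B_{\rho_1/2}$, and
\[
\|\xi^{J+1}-\xi^J\|_{\rho_1/2}\le k^{-(J+1)/3}.
\]
Define $z^a$ from the profiles $X+Y$ of $\xi^J$. Since $|e^{in\Theta}|\le e^{|n|}$ for $|\Im x|<1/k$, the function $z^a$ is localized as claimed.

In a free mode, the defect in \eqref{eq:modes} is $ie^{-i\phi_i}$ times the derivative of $\tilde X_i^J-\tilde X_i^{J+1}$ along the characteristic. In any other mode it is $\frac k2(n-\beta_cn^2)(Y^J-Y^{J+1})_{c,n}$. The residual therefore belongs to $\eta\,\G(k^2)$.

On the real line,
\[
|u^a|\lesssim|U(x)|+M^{-7},\qquad|v^a|\lesssim|V(x)|+|p(x-s)|+M^{-7}.
\]
If $|s|\ge M^2$, then $|U(x)p(x-s)|\le1$, and so $K(z^a)\lesssim M^2$. For all $s$ we have $K(z^a)\lesssim M^5k$. Since $dt=ds/(2k)$, part (a) follows.

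At $s=\pm W$, the weight $\gamma(x)\gamma(x-s)$ shows that $Y$ contributes an element of $\eta\,\G(k^2)$. At $s=-W$ we have $X=X^0$. At $s=W$ we define $U_+$, $V_+$ and $p_+(\cdot-W)$ to be $X_1$, $X_2$ and $X_3$. These profiles are holomorphic on a strip of width $\rho_1/2$ and are bounded there by $O(M\gamma)$. Thus they belong to $\G(M^C)$. They differ from $e^{-i\phi_i^0}X_i^0$ by $O(WM^Ck^{-1/4})$, and at $s=W$ the phases $\phi_i^0$ are the $\Phi_i$. Finally, if $V=0$, then the conditions $\tilde X_2=0$ and $Y=0$ are preserved by $\mathcal T$.
\end{proof}

\section{Almost sure local well-posedness and blow-up}\label{sec:proof}

The constants are chosen in the following order. First come the absolute exponents $C_0$, $C_1$ and $C_2$ that appear below. Next we choose a large absolute integer $\theta$, then $m\ge m_0(\theta)$, and finally $R_0$. Exponents denoted by $C$ may depend on $C_0$ and $C_1$, but not on $C_2$ or $\theta$.

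\subsection{The initial datum}

Put $t_0=x_0=0$ and
\[
w_0(t)=g_0R_0^{\frac16-\frac1{2m}}e^{i\beta t\partial_x^2}\chi_{\log R_0}.
\]
Suppose that $t_j$ and $x_j$ have been defined. Suppressing the index $j$, we write
\[
r=R_j,\quad R=r^\theta,\quad k=R^\theta,\quad L=\log R,\quad b=L^{-2},\quad W=R^{C_2},\quad\delta=\frac W{2k}.
\]
Define $a$ and $N$ by
\begin{equation}\label{eq:aN}
a^{2m-2}r^{m/3}=kr^{12},\qquad a^{2m}N^{m/3}=kR^{5/2}.
\end{equation}
As $m\to\infty$ with $\theta$ fixed, $\log a/\log r\to-\frac16$ and $\log N/\log r\to1$. We may therefore assume that
\begin{equation}\label{eq:aN2}
a\le r^{-0.15},\qquad r^{1/2}\le N\le r^2 .
\end{equation}
Set
\[
\tau=t_j+\frac1r,\qquad t_{j+1}=\tau+\frac1N,\qquad \mathsf x(t)=x_j+2k(t-\tau),\qquad x_{j+1}=\mathsf x(t_{j+1}).
\]
Then $0\le x_j\le R_{j+1}$, and $t_j$ increases to a deterministic limit $T<1$.

With $p=g_ka\chi_L$, the next packet and the next bump are the free waves
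\begin{align*}
P_j(t,x)&=e^{i(kx-k^2t)}\big(e^{i(t-\tau+\delta)\partial_x^2}p\big)(x-\mathsf x(t)),\\
B_j(t,x)&=g_0b\,\big(e^{i\beta(t-t_{j+1}+\delta)\partial_x^2}\chi_L\big)(x-x_{j+1}).
\end{align*}
Let $f$ be the sum
\begin{equation}\label{eq:f}
(w_0(0),0)+\sum_{j\ge0}(B_j(0),P_j(0))
\end{equation}
with every $g_n$ replaced by $1$. The Fourier transform of $\chi_L$ is supported where $\psi=1$. Hence \eqref{eq:f} itself is $f^\omega$.

Put $S_0=1/(7\theta^2)$. Then $ak^{S_0}\le r^{-1/200}$, and
\begin{equation}\label{eq:summ}
\|P_j\|_\A\lesssim|g_k|L^{1/2}r^{-1/200},\qquad\|B_j\|_\A+\|B_j\|_{H^\sigma}\lesssim_\sigma|g_0|L^{-3/2}.
\end{equation}
Since $L=\theta^{j+1}\log R_0$, we obtain $f\in H^\infty\times H^{S_0}$. By Lemma \ref{lem:prob}, $f^\omega\in\A$ almost surely.

\subsection{The induction}

From now on we assume \eqref{eq:good}. In particular, $|g_0|$, $|g_k|$, $b$ and $L$ are all of size $r^{o(1)}$.

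Let $Z_j=(u_j,v_j)$ be the global solution of \eqref{eq:sys} with datum
\[
(w_0(0),0)+\sum_{i<j}(B_i(0),P_i(0)).
\]
Put $I_j=[t_j+\frac1{2r},T]$ and
\[
q(z)=\big\||uv|(1+|z|)\big\|_\infty .
\]
Note that $q(z)\le1$ implies $K(z)\lesssim1$.

\begin{proposition}\label{prop:ind}
For every $j\ge0$ there is a solution $w_j$ of $(i\partial_t+\beta\partial_x^2)w_j=0$ such that, with $r=R_j$ and $R=R_{j+1}$, the following hold.
\begin{enumerate}
\item[(H1)] $Z_j(t)\in\G(R^{C_0})$ for $0\le t\le T$, and $\int_0^TK(Z_j)\,dt\le R$.
\item[(H2)] $q(Z_j(t))\le1-1/r$ for $t\in I_j$.
\item[(H3)] $w_j(t,x_j+\cdot)\in\G(r^{C_1})$ for $0\le t\le1$. For $t\in I_j$ we have $\|u_j-w_j\|_\infty\le r^{1/10}$, and
\[
|u_j-w_j|+|v_j|\le e^{-r}\qquad\text{if }|x-x_j|\le R^{1/2}.
\]
\item[(H4)] If $\frac1{2r}\le t-t_j\le\frac2r$, then
\[
\|w_j\|_\infty\le r^{\frac16+\frac1m},\qquad r^{\frac m3-6}\le\|w_j\|_{2m}^{2m}\le r^{\frac m3}.
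\]
\end{enumerate}
Moreover, $\|w_j\|_{H^\sigma}\to\infty$ as $j\to\infty$ for every $\sigma>0$, and
\begin{equation}\label{eq:incr}
Z_{j+1}-Z_j-(B_j,P_j)\in e^{-2R}\G(k^C)\qquad\text{for }0\le t\le\tau-\delta .
\end{equation}
\end{proposition}

\begin{proof}
For $j=0$ we have $Z_0=(w_0,0)$. When $t\le2/r$, the free flow changes $\chi_{\log r}$ by $O(1/r)$ in $L^2\cap L^\infty$. Thus $\|w_0\|_{2m}^{2m}=r^{m/3-1+o(1)}$, and (H1)--(H4) hold. We now assume these properties for $j$ and prove them for $j+1$.

\emph{1. The packet crosses the focused bump.} We apply Proposition \ref{prop:cross} with the origin moved to $(\tau,x_j)$. This changes $\Theta$ by a constant, which can be absorbed into $p$. We take
\[
M=R^{C_0+1},\qquad(U,V)=Z_j(\tau-\delta,x_j+\cdot).
\]
The first condition in \eqref{eq:crosshyp} follows from (H2). By (H3), (H4) and \eqref{eq:aN}, we have $(\|U\|_\infty\|p\|_\infty)^{2m}\le kr^{15}$, which gives the second. Denote the resulting approximate solution, in the original coordinates, by $z^{\rm I}$.

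Let $w=w_j(\tau-\delta,x_j+\cdot)$. We compute the phases in two regions.
\begin{itemize}
\item If $|x|\le R^{1/2}$, then $U=w+O(e^{-r})$ and $V=O(e^{-r})$. These errors remain $O(e^{-r/2})$ after multiplication by any fixed power of $r$.
\item If $|x|>R^{1/2}$, then $|w|\le e^{-r}$ and $|U|\le2r^{1/10}$. Since $\|p\|_\infty\le r^{-1/7}$, we get $|U|(|V|+\|p\|_\infty)\le2$. All the $\partial_ih$ are then $O(M^2)$, so this region contributes $O(WM^2/k)=O(k^{-1/2})$ to the phases.
\end{itemize}
With $H=\|w\|_{2m}^{2m}$ and $\mu=\|p\|_{2m}^{2m}/(2k)$, it follows that
\begin{align*}
\Phi_1(x)&=\mu|w(x)|^{2m-2}+O(k^{-1/2})&&\text{for }x\in\R,\\
\Phi_2(x)&=O(k^{-1/2})&&\text{for }|x|>R^{1/2},\\
\Phi_3(y)&=\frac H{2k}|p(y)|^{2m-2}+O(k^{-1/2})&&\text{for }|y|\le W/2.
\end{align*}
The function $p$ is $O(e^{-R})$ for $|y|>W/2$, and $\|\chi_L-G_L\|_\infty\le1/k$ by \eqref{eq:chi}. Therefore, on the real line,
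\begin{equation}\label{eq:out1}
(U_+,V_+)=(U+d_0,V)+O(k^{-1/6}),\qquad p_+=g_ka\,\Gamma_{\Lambda,L}+O(k^{-1/6}),
\end{equation}
where
\[
d_0=w\big(e^{-i\mu|w|^{2m-2}}-1\big),\qquad\Lambda=\frac{|g_ka|^{2m-2}H}{2k}.
\]
By (H4), \eqref{eq:aN} and \eqref{eq:aN2},
\begin{equation}\label{eq:Lam}
N^2\le r^4\le\Lambda\le r^{14}\le N^{28}.
\end{equation}

By (H4) and Lemma \ref{lem:G}(a), we have $|w|\le2r^{1/6+1/m}$ on a strip of width $r^{-C}$. The function $\mu(ww^*)^{m-1}$ is $O(r^{15})$ on this strip and is real on the real axis. Its imaginary part is therefore bounded on a narrower strip of width $r^{-C}$. Hence $d_0\in\G(r^C)$.

\emph{2. The slow part after the crossing.} Let $\tilde Z=(\tilde u,\tilde v)$ solve \eqref{eq:sys} on $[\tau+\delta,T]$ with datum $(U_+,V_+)(\cdot-x_j)$. Let $d$ be the free wave in the first component with $d(\tau+\delta)=d_0(\cdot-x_j)$. We compare $\tilde Z$ with $Z_j+(d,0)$.

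By Proposition \ref{prop:stab}(a), $d(t,x_j+\cdot)\in\G(r^C)$. Together with (H1) and (H3), this gives $\|dv_j\|_\infty\le e^{-r/2}$. Hence
\[
q(Z_j+(d,0))\le q(Z_j)+e^{-r/3}\le1 .
\]
Every monomial of the residual $\NN(Z_j)-\NN(Z_j+(d,0))$ contains both $d$ and $v_j$. The residual is therefore $O(e^{-r/3})$ on the real line. It also belongs to $R^{Cm}\G(R^C)$, so by Lemma \ref{lem:G}(b) it belongs to $k^{-1}\G(R^C)$.

By (H1) and (H2), $\|\partial_tZ_j\|_\infty\le R^C$ on $I_j$. With \eqref{eq:out1}, this shows that the initial difference is $O(k^{-1/6})$ on the real line. By Lemma \ref{lem:G}(b), it belongs to $k^{-1/25}\G(R^C)$.

Proposition \ref{prop:stab}(b) now applies with $Q\lesssim1$ and gives
\[
\tilde Z-Z_j-(d,0)\in k^{-1/26}\G(R^C).
\]
Since $\theta$ is large, we conclude that on $[\tau+\delta,T]$,
\begin{equation}\label{eq:slow}
\tilde Z\in\G(R^C),\qquad q(\tilde Z)\le1-\frac1r+R^{-2},\qquad\|\tilde u\|_\infty\le r^C\le\tfrac12R^{1/10}.
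\end{equation}

\emph{3. The focused packet crosses the next bump.} Let
\[
P'(t,x)=e^{i(kx-k^2t)}\big(e^{i(t-\tau-\delta)\partial_x^2}p_+\big)(x-\mathsf x(t)).
\]
Its profile at time $t_{j+1}-\delta$ is $p'=e^{i(1/N-2\delta)\partial_x^2}p_+\in\G(R^C)$. By \eqref{eq:out1}, Lemma \ref{lem:G}(b) and Proposition \ref{prop:stab}(a),
\[
p'-g_ka\,e^{i(1/N-2\delta)\partial_x^2}\Gamma_{\Lambda,L}\in k^{-1/25}\G(R^C).
\]
In view of \eqref{eq:Lam}, Proposition \ref{prop:focus} applies with $\ell=28$. By \eqref{eq:aN}, the main term has $L^{2m}$ norm at least $1/r$, so the error above is negligible. Using \eqref{eq:aN} again, we find
\begin{equation}\label{eq:H'}
\|p'\|_\infty^{2m}\le kR^{5/2}r^3,\qquad kR^{5/2}r^{-111}\le H':=\|p'\|_{2m}^{2m}\le kR^{5/2}.
\end{equation}

We apply Proposition \ref{prop:cross} at $(t_{j+1},x_{j+1})$ to the slow wave $(g_0b\chi_L,0)$ and the profile $p'$, with $M=R^C$. The hypothesis \eqref{eq:crosshyp} follows from \eqref{eq:H'}. Denote the approximate solution by $z^{\rm II}$ and the outgoing profiles by $U_+'$ and $p_+'$. The second slow component remains zero.

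For $|x|\le W/2$ we now have
\[
\Phi_1=\frac{H'}{2k}|g_0b\chi_L|^{2m-2}+O(k^{-1/2}).
\]
Arguing as in Step 1, we obtain
\begin{equation}\label{eq:out2}
U_+'-g_0b\,\Gamma_{\Lambda',L}\in k^{-1/25}\G(R^C),\qquad\Lambda'=\frac{|g_0b|^{2m-2}H'}{2k}.
\end{equation}
If $\theta\ge250$, then \eqref{eq:H'} gives $R^2\le\Lambda'\le R^3$. All the uncertainty inherited from earlier generations has been absorbed into this window.

Let $w_{j+1}$ be the free wave with $w_{j+1}(t_{j+1}+\delta)=U_+'(\cdot-x_{j+1})$. Then $w_{j+1}(t,x_{j+1}+\cdot)\in\G(R^C)$. The exponent here comes from $C_0$ by two applications each of Propositions \ref{prop:cross} and \ref{prop:stab}(a). It does not depend on $C_1$, so we may choose $C_1$ to be at least this exponent.

Proposition \ref{prop:focus}, with $R$ in place of $N$ and with $\ell=3$, gives (H4) for $j+1$. For $0<\sigma\le1$ it also gives $\|w_{j+1}\|_{H^\sigma}\ge R^{2\sigma-o(1)}-1$.

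\emph{4. Gluing.} Let $P''$ be the free packet that starts from the profile $p_+'$ at time $t_{j+1}+\delta$. Define
\[
z^a=\begin{cases}
Z_j+(B_j,0)+(0,P_j),&0\le t\le\tau-\delta,\\
z^{\rm I}+(B_j,0),&|t-\tau|<\delta,\\
\tilde Z+(B_j,0)+(0,P'),&\tau+\delta\le t\le t_{j+1}-\delta,\\
\tilde Z+z^{\rm II},&|t-t_{j+1}|<\delta,\\
\tilde Z+(w_{j+1},0)+(0,P''),&t_{j+1}+\delta\le t\le T.
\end{cases}
\]
In the first, third and fifth lines, the summands are exact solutions. They are localized on scale $R^C$ at the points $0$, $x_{j+1}$ and $\mathsf x(t)$, which are at least $W/2$ apart. In the other two lines, the summands are localized on scale $W^2$ at points at least $k^{1/2}$ apart.

For $C_2$ and $\theta$ large, Lemma \ref{lem:sum} applies in every line with $E=W^{2/5}$. Combining it with Proposition \ref{prop:cross}, we find that $z^a\in\G(k^3)$, and that the residual and the four jumps belong to $\exp(-W^{1/3})\G(k^3)$. By (H1), \eqref{eq:slow} and Proposition \ref{prop:cross}(a),
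\[
\int_0^TK(z^a)\,dt\le R^C .
\]
This exponent does not depend on $C_2$, so we may require $W^{1/3}\ge R^{C+1}$. Since $z^a(0)=Z_{j+1}(0)$, Proposition \ref{prop:stab}(b) gives
\begin{equation}\label{eq:close}
Z_{j+1}-z^a\in e^{-2R}\G(k^{C})\qquad\text{on }[0,T].
\end{equation}
The exponent in \eqref{eq:close} is three times that of Proposition \ref{prop:stab}, and it depends on none of our choices. We fix $C_0$ to be this exponent plus one. Then \eqref{eq:close} and \eqref{eq:K} give \eqref{eq:incr} and (H1) for $j+1$.

On $I_{j+1}$ we are in the fifth line. At each real point, at most one summand exceeds $e^{-2R}$, and $q$ vanishes on a wave with a single component. Hence \eqref{eq:slow} and \eqref{eq:close} give (H2) and the bound $\|u_{j+1}-w_{j+1}\|_\infty\le R^{1/10}$.

Finally, on $I_{j+1}$ both $0$ and $\mathsf x(t)$ are at distance at least $2k^{1/2}$ from $x_{j+1}$. Thus $\tilde Z$ and $P''$ are at most $e^{-2R}$ when $|x-x_{j+1}|\le k^{1/2}$. Together with \eqref{eq:close}, this completes the proof of (H3).
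\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The free flow is isometric on the Banach algebra $\A$. The contraction principle gives a unique maximal solution in $C([0,T_{\max});\A)$, which depends continuously on the datum. By Gronwall's inequality in $L^2$, it is also unique among bounded solutions in $C_tL^2$. Almost surely $f^\omega\in\A$, and then $\mathbf 1_{|D|\le n}f^\omega\to f^\omega$ in $\A$. This proves (i).

Assume \eqref{eq:good}, and put $t_j'=t_j+1/(2R_j)$. For every $i\ge j$, the interval in \eqref{eq:incr} for the index $i$ contains $[0,t_j']$. By Lemma \ref{lem:G}(a), the errors in \eqref{eq:incr} are summable in every Sobolev norm. Together with \eqref{eq:summ}, this shows that $Z_i$ converges in $C([0,t_j'];\A)$.

The limit solves \eqref{eq:sys} with datum $f^\omega$. Hence it equals $z$, and $T_{\max}\ge T$. On $[0,t_j']$ we have
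\[
z=Z_j+\sum_{i\ge j}(B_i,P_i)+e_j ,
\]
where $e_j$ is continuous and bounded, uniformly in $j$, with values in every $H^\sigma$. It follows that $z-e^{it\LL}f^\omega\in C([0,T);H^\sigma)$ for every $\sigma$. It also follows that $\|u(t_j')-u_j(t_j')\|_{H^1}$ is bounded uniformly in $j$.

Let $0<\sigma\le1$. Take a cutoff $\chi$ with uniformly bounded derivatives, supported in $|x-x_j|\le R_{j+1}^{1/2}$ and equal to $1$ on the middle half of this interval. By (H1) and (H3), at time $t_j'$ the function $\chi u_j-w_j$ has $L^2$ norm at most $e^{-R_j/2}$ and $H^2$ norm at most $R_{j+1}^C$. Its $H^1$ norm is therefore at most $1$. Consequently,
\[
\|u_j(t_j')\|_{H^\sigma}\gtrsim\|\chi u_j(t_j')\|_{H^\sigma}\ge\|w_j\|_{H^\sigma}-1\longrightarrow\infty .
\]
Thus $\|u(t_j')\|_{H^\sigma}\to\infty$ for every $\sigma>0$. Taking $\sigma=S_0$ shows that $T_{\max}=T$.

By (i) and lower semicontinuity of the norm,
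\[
\liminf_{n\to\infty}\|u^n\|_{C([0,T];H^\sigma)}\ge\|u(t_j')\|_{H^\sigma}
\]
for every $j$. The left-hand side is therefore infinite.

So the conclusion of (ii) holds for every sequence of coefficients that satisfies \eqref{eq:good}. Parts (ii) and (iii) now follow from Lemma \ref{lem:prob} once $R_0$ is large enough. Theorem \ref{thm:special} is the case of $\beta=2$ and Gaussian coefficients.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} T. Alazard and R. Carles, \emph{Loss of regularity for supercritical nonlinear Schr\"odinger equations}, Math. Ann. 343 (2009).

\bibitem{BOP} \'A. B\'enyi, T. Oh and O. Pocovnicu, \emph{On the probabilistic Cauchy theory of the cubic nonlinear Schr\"odinger equation on $\R^d$, $d\ge3$}, Trans. Amer. Math. Soc. Ser. B 2 (2015).

\bibitem{Bou} J. Bourgain, \emph{Periodic nonlinear Schr\"odinger equation and invariant measures}, Comm. Math. Phys. 166 (1994).

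\bibitem{BCGS} K. Buck, A. Carballeira, J. G\'omez-Serrano and J. Shi, \emph{Blow-up for energy supercritical defocusing nonlinear Schr\"odinger equations in dimensions three, four and five}, arXiv:2609.23685.

\bibitem{BT} N. Burq and N. Tzvetkov, \emph{Random data Cauchy theory for supercritical wave equations I, II}, Invent. Math. 173 (2008).

\bibitem{CT} B. Cassano and M. Tarulli, \emph{$H^1$-scattering for systems of $N$-defocusing weakly coupled NLS equations in low space dimensions}, arXiv:1409.8416.

\bibitem{CFOU} J.-B. Casteras, J. F\"oldes, I. Oliveira and G. Uraltsev, \emph{Probabilistic well-posedness of generalized cubic nonlinear Schr\"odinger equations with strong dispersion using higher order expansions}, arXiv:2411.18184.

\bibitem{CFU} J.-B. Casteras, J. F\"oldes and G. Uraltsev, \emph{Almost sure local well-posedness for cubic nonlinear Schr\"odinger equation with higher order operators}, arXiv preprint (2022).

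\bibitem{CFU2} J.-B. Casteras, J. F\"oldes and G. Uraltsev, \emph{Higher order expansion for the probabilistic local well-posedness theory for a cubic nonlinear Schr\"odinger equation}, arXiv:2401.08872.

\bibitem{CCT} M. Christ, J. Colliander and T. Tao, \emph{Ill-posedness for nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048.

\bibitem{DLM} B. Dodson, J. L\"uhrmann and D. Mendelson, \emph{Almost sure local well-posedness and scattering for the 4D cubic nonlinear Schr\"odinger equation}, Adv. Math. 347 (2019).

\bibitem{Ger} P. G\'erard, \emph{Remarques sur l'analyse semi-classique de l'\'equation de Schr\"odinger non lin\'eaire}, S\'eminaire EDP, \'Ecole Polytechnique (1992--1993).

\bibitem{KMV} R. Killip, J. Murphy and M. Visan, \emph{Almost sure scattering for the energy-critical NLS with radial data below $H^1(\R^4)$}, arXiv:1707.09051.

\bibitem{Kol} B. H. Kolner, \emph{Space-time duality and the theory of temporal imaging}, IEEE J. Quantum Electron. 30 (1994).

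\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, \emph{On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations}, Invent. Math. 227 (2022).

\bibitem{OOP} T. Oh, M. Okamoto and O. Pocovnicu, \emph{On the probabilistic well-posedness of the nonlinear Schr\"odinger equations with non-algebraic nonlinearities}, arXiv:1708.01568.

\bibitem{OT} T. Oh and N. Tzvetkov, \emph{On probabilistic ill-posedness}, arXiv:2607.07628.

\bibitem{OAI} OpenAI, \emph{Stable self-similar blowup for a supercritical defocusing Schr\"odinger equation on the torus}, preprint (2026), github.com/openai/math.

\bibitem{SSW} J. Shen, A. Soffer and Y. Wu, \emph{Almost sure well-posedness and scattering of the 3D cubic nonlinear Schr\"odinger equation}, Comm. Math. Phys. 397 (2023).

\bibitem{SSW2} J. Shen, A. Soffer and Y. Wu, \emph{Almost sure scattering for the nonradial energy-critical NLS with arbitrary regularity in 3D and 4D cases}, arXiv:2111.11935.

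\bibitem{Spitz} M. Spitz, \emph{Almost sure local wellposedness and scattering for the energy-critical cubic nonlinear Schr\"odinger equation with supercritical data}, Nonlinear Anal. 229 (2023).

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Tao} T. Tao, \emph{Finite time blowup for a supercritical defocusing nonlinear Schr\"odinger system}, Anal. PDE 11 (2018).

\bibitem{Tho} L. Thomann, \emph{Instabilities for supercritical Schr\"odinger equations in analytic manifolds}, arXiv:0707.1785.

\bibitem{Wang} J. Wang, \emph{A new proof of global well-posedness for the mass-critical nonlinear Schr\"odinger equation and its extension to Hamiltonian systems}, arXiv:2611.41180.

\end{thebibliography}

\end{document}
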